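# A short proof of the existence of localized sign-changing semiclassical states for fractional Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Gou proved that the semiclassical fractional Schrödinger equation has arbitrarily many sign-changing solutions localized in a potential well, for subcritical, critical and supercritical nonlinearities. We give one short proof of their three theorems. It uses no extension problem, gradient flow or profile decomposition. The solutions come from iterating the solution operator, and critical blow-up is excluded by a Riccati inequality for a truncated Riesz potential. The proof also covers dimension one when $s<1/2$.

## 1. Introduction

Let $0<s<1$ and $N>2s$, and put
$$\alpha=\frac{N-2s}{2},\qquad q=\frac N\alpha=\frac{2N}{N-2s}.$$
We study
$$\varepsilon^{2s}(-\Delta)^su+V(x)u=\mathcal N(u)\quad\text{in }\mathbb R^N \tag{1.1}$$
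under two assumptions.

* **(V1)** $V\in C^1(\mathbb R^N)$ and $0<a\le V\le b$.
* **(V2)** There is a bounded smooth domain $\Lambda$ with $\nabla V\cdot\mathbf n>0$ on $\partial\Lambda$, where $\mathbf n$ is the outer normal.

Let $\mathcal V=\{x\in\Lambda:\nabla V(x)=0\}$ and let $\mathcal V^\delta$ be its open $\delta$-neighbourhood. By (V2), $\mathcal V$ is compact and contains the minimum points of $V$ on $\overline\Lambda$.

**Theorem.** *Assume (V1) and (V2). Let $2<p<q$ and $k\in\mathbb N$, and let $\mathcal N$ be one of the following:*

1. *$\mathcal N(t)=|t|^{p-2}t$;*
2. *$\mathcal N(t)=\mu|t|^{p-2}t+|t|^{q-2}t$, where $\mu>0$ and $p>q-1=\frac{N+2s}{N-2s}$;*
3. *$\mathcal N(t)=|t|^{p-2}t+\lambda|t|^{r-2}t$, where $r>q$ and $0<\lambda<\lambda_k$, for a suitable $\lambda_k>0$.*

*Then there is $\varepsilon_k>0$ such that, for $0<\varepsilon<\varepsilon_k$, equation (1.1) has $k$ distinct pairs of solutions $\pm u_{j,\varepsilon}\in H^s\cap L^\infty$, $1\le j\le k$. The solution $u_{1,\varepsilon}$ is positive and the others change sign. For every $\delta>0$ there is $C$, independent of $\varepsilon$, such that*
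$$|u_{j,\varepsilon}(x)|\le\frac{C}{1+\big(\varepsilon^{-1}\operatorname{dist}(x,\mathcal V^\delta)\big)^{N+2s}},\qquad x\in\mathbb R^N. \tag{1.2}$$

### Previous work

For $N\ge2$ this is Theorems 1.1–1.3 of Chen and Gou [CG]. For $s=1$, the subcritical case is due to Chen and Wang [CW] and the critical case to Chen, Liu and Wang [CLW].

I know of no proof for $s<1$ other than that of [CG]. It uses the Caffarelli–Silvestre extension, a minimax theorem with flow-invariant sets, two profile decompositions, decay estimates for gradients, Kelvin transforms and Moser iteration. Its critical part follows Devillanova and Solimini [DS]: decompose into bubbles, select the slowest one, and apply a local Pohozaev identity around it. The related compactness theorems of [YYY] and the recent ones of [BBD, CP] also go through a decomposition into bubbles.

### What is new

The main contribution is the proof, which has three parts.

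* **Existence (§3).** The solution operator itself lowers the energy and preserves neighbourhoods of the positive and negative cones. It therefore replaces the flow in the genus argument.
* **Localization (§4).** One comparison with the Green function gives the decay. One identity for the Riesz potential gives the location. No gradient estimates are needed.
* **The critical case (§5).** The same identity shows that a truncated potential $\omega(R)$ satisfies $-\omega'\le CR^{\beta-1}\omega^2$, where $\beta>0$ because $p>q-1$. Integrating this inequality excludes blow-up without extracting any bubble.

The argument includes $N=1$, $s<1/2$. This answers, under the standing assumption $N>2s$, the question about dimension one asked after Theorem 1.1 in [CG].

Several ideas are borrowed. The penalization is that of del Pino and Felmer [DF], and its combination with (V2) follows [CW, CG]. Invariant neighbourhoods of the cones come from [BLW]. The genus on the boundary of a basin of attraction was used for flows in [WW, Ia]. The descent inequality (3.3) is the basic estimate of difference-of-convex programming [PL]. Placing the Pohozaev cut-off in a good annulus is an idea of [DS], and Pohozaev identities for integral equations appear, for example, in [JLX]. The supercritical truncation is from [CY].

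### Standard facts used

We write $B_R=B_R(0)$ and $u^\pm=\max(\pm u,0)$. Let $I(x)=c_{N,s}|x|^{-2\alpha}$ be the kernel of $(-\Delta)^{-s}$.

**(F1)** $H^s$ embeds in $L^m$ for $2\le m\le q$, and compactly in $L^m_{\rm loc}$ for $m<q$. The Hardy–Littlewood–Sobolev inequality gives $\|I*\rho\|_q\le C\|\rho\|_{q'}$, where $q'=q/(q-1)$.

**(F2)** The heat kernel $\pi_t$ of $(-\Delta)^s$ has mass one and satisfies $0<\pi_t(x)\le Ct|x|^{-N-2s}$ [BG]. Hence the kernel $G_m=\int_0^\infty e^{-mt}\pi_t\,dt$ of $((-\Delta)^s+m)^{-1}$ satisfies
$$0<G_m(x)\le C_m|x|^{-N-2s},\qquad \|G_m\|_1=1/m,\qquad G_m\uparrow I\ \text{ as }m\downarrow0 .$$
We put $G=G_{a/2}$.

**(F3)** The quadratic form of $(-\Delta)^s$ is
$$\mathcal E(u,v)=c\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy.$$
Thus $\mathcal E(u^+,u^+)\le\mathcal E(u,u^+)$. By dominated convergence, the maps $u\mapsto u^\pm$ are continuous on $H^s$.

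**(F4)** The genus $\gamma$ of closed symmetric sets not containing $0$ has the following properties [R, Ch. 7]. It is subadditive, and $\gamma(\emptyset)=0$. If there is an odd continuous map $A\to A'$, then $\gamma(A)\le\gamma(A')$. If $D$ is closed and disjoint from $-D$, then $\gamma(D\cup-D)\le1$. The boundary of a bounded symmetric open neighbourhood of $0$ in $\mathbb R^k$ has genus $k$.

## 2. Three lemmas on potentials

Part (b) of the first lemma is a version of the Brezis–Kato theorem.

**Lemma 1.** *Let $0\le v\in L^q$.*

*(a) $\|I*v^{q-1}\|_\infty\le C\|v\|_q^{q-2}\|v\|_\infty$.*

*(b) If $v\le K\,I*v^{q-1}$ for some constant $K$, then $v\in L^\infty$.*

*Proof.* (a) Split the convolution at radius $\ell$. Hölder's inequality gives
$$I*v^{q-1}\le C\ell^{2s}\|v\|_\infty^{q-1}+C\ell^{-\alpha}\|v\|_q^{q-1}.$$
Take $\ell^\alpha=\|v\|_q/\|v\|_\infty$ and use $2s=\alpha(q-2)$.

(b) Let $0<t<L$ and $w=(v-L)^+$. Split $v$ over the sets $\{v\le t\}$, $\{t<v\le2L\}$ and $\{v>2L\}$. On the last set $v\le2w$. So (a) gives
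$$v\le Ct\|v\|_q^{q-2}+CL\|v1_{\{v>t\}}\|_q^{q-2}+C\,I*w^{q-1}.$$
Fix $t$ so large that the second term is at most $L/2$. For large $L$ the first is also at most $L/2$. Then $w\le C\,I*w^{q-1}$, and (F1) gives $\|w\|_q\le C\|w\|_q^{q-1}$. Since $q>2$ and $\|w\|_q\to0$ as $L\to\infty$, we have $w=0$ for large $L$. ∎

In the rest of this section $u$ is a weak solution of
$$(-\Delta)^su+W(x)u=g(x,u),\qquad \|u\|_{H^s}\le E. \tag{2.1}$$
We assume that $W\in C^1$, that $a\le W\le b$, and that $g$ is locally Lipschitz with
$$|g(x,t)|\le K(|t|^{p-1}+|t|^{q-1}).$$
We put
$$h=g(x,u)-Wu,\qquad H(x,t)=\int_0^tg(x,\tau)\,d\tau-\tfrac12W(x)t^2,$$
and assume $H\in C^1$. Inside integrals, $H$ and $\nabla_xH$ are evaluated at $(x,u(x))$.

**Lemma 2.** *The following hold, with constants depending only on $N,s,p,a,b,K,E$.*

*(a) If $0\le\rho\in L^{q'}$ and $|g(x,u)|\le\frac a2|u|+\rho$, then $|u|\le G*\rho$.*

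*(b) $|u|\le C\,I*|u|^{q-1}$ and $\|u\|_1+\|h\|_1\le C$.*

*(c) $u$ is bounded and continuous, $u=I*h$, and $u,h\in H^1_{\rm loc}$.*

*(d) If $|g(x,t)|\le K|t|^{p-1}$, then $\|u\|_\infty\le C$, and $u$ has a modulus of continuity depending only on the same data.*

*Proof.* (a) The function $w=G*\rho\ge0$ lies in $H^s$ and solves $(-\Delta)^sw+\frac a2w=\rho$. Let $\varphi=(u-w)^+$. Where $\varphi>0$ we have $u>0$, so $h\le-\frac a2u+\rho$ there. Hence
$$\mathcal E(\varphi,\varphi)\le\mathcal E(u-w,\varphi)\le-\frac a2\int\varphi^2,$$
and $\varphi=0$. The same argument applies to $-u$.

(b) Since $p>2$, we may take $\rho=C\min(|u|^{q-1},|u|^q)$ in (a). As $G\le I$, this gives the first claim. It also gives $\|u\|_1\le C\|u\|_q^q$. Finally, $|h|\le C(|u|+|u|^q)$.

(c) By (b) and Lemma 1(b), $u$ is bounded. So $u,h\in L^1\cap L^\infty$. For $m>0$ we have $u=G_m*(h+mu)$. Taking $m=a/2$ gives
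$$|u(x+z)-u(x)|\le\|G(\cdot+z)-G\|_1\,\|h+\tfrac a2u\|_\infty, \tag{2.2}$$
so $u$ is continuous. Letting $m\to0$ gives $u=I*h$.

Suppose $u\in H^\nu_{\rm loc}$ with $0<\nu\le1$. Then $h\in H^\nu_{\rm loc}$, because it is a locally Lipschitz function of $(x,u)$. For $\zeta\in C_c^\infty$, the Fourier transform shows that $I*(\zeta h)\in H^{\nu+2s}_{\rm loc}$. The function $I*((1-\zeta)h)$ is smooth in the interior of $\{\zeta=1\}$. Hence $u\in H^{\nu+2s}_{\rm loc}$. Starting from $\nu=s$, finitely many steps give $u,h\in H^1_{\rm loc}$.

(d) For $t>0$ we have $|u|^{p-1}\le t^{p-1}+t^{p-q}|u|^{q-1}$. By (a) and Lemma 1(a),
$$\|u\|_\infty\le K\|G*|u|^{p-1}\|_\infty\le Ct^{p-1}+Ct^{p-q}\|u\|_\infty .$$
Choose $t$ with $Ct^{p-q}=\frac12$, and then use (2.2). ∎

**Lemma 3.** *For $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ put $D_X(x,y)=\dfrac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}$. Then*
$$\int\big(H\operatorname{div}X+X\cdot\nabla_xH\big)=\alpha\iint h(x)h(y)\,I(x-y)\,D_X(x,y)\,dx\,dy. \tag{2.3}$$

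*Proof.* Let $I_\tau(z)=c_{N,s}(|z|^2+\tau)^{-\alpha}$. Integrating by parts and symmetrizing in $x$ and $y$, we get
$$\int\operatorname{div}(hX)\,(I_\tau*h)=\alpha\iint h(x)h(y)I_\tau(x-y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2+\tau}\,dx\,dy .$$
Let $\tau\to0$. Dominated convergence applies on both sides, because $I*|h|$ is bounded and $h,\operatorname{div}(hX)\in L^1$. The left side tends to $-\int hX\cdot\nabla u$. Substitute $h\nabla u=\nabla[H(x,u(x))]-\nabla_xH$ and integrate by parts. ∎

## 3. Solutions of a penalized problem

All three cases will be reduced to the subcritical nonlinearity
$$f(t)=\big(\mu+\lambda\min(|t|,M)^{r-p}\big)|t|^{p-2}t,\qquad \mu>0,\ \lambda\ge0,\ r>p,\ M\ge1. \tag{3.1}$$
This section and the next prove the following.

**Proposition 4.** *For every $k$, the conclusion of the Theorem holds for $\mathcal N=f$, with $\varepsilon_k\le1$. The rescaled solutions $u(x)=u_{j,\varepsilon}(\varepsilon x)$ satisfy $|u(x)|\le1$ for $\varepsilon x\notin\Lambda$. They also satisfy $\|u\|_{H^s}\le E_k$, where $E_k$ is independent of $\varepsilon,\lambda,r$ and $M$.*

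We may assume $0\in\Lambda$. Throughout, $0<\varepsilon\le1$.

### The penalization

Choose $t_0\in(0,1]$ so that $f$ is $\frac a2$-Lipschitz on $[-t_0,t_0]$. Put $f_0=f$ on this interval and $f_0(t)=f(t_0)t/t_0$ outside it. Let $f_1=f-f_0$, and let $F,F_0,F_1$ be the primitives vanishing at $0$.

The function $f_0$ is odd, increasing and $\frac a2$-Lipschitz. The function $f_1$ vanishes on $[-t_0,t_0]$. Since $f(t)/t^{p-1}$ and $f_0(t)/t$ are nondecreasing for $t>0$,
$$|f_0|\le|f|,\qquad F_1\ge0,\qquad pF(t)\le tf(t),\qquad 2F_0(t)\le tf_0(t)\le\tfrac a2t^2 .$$

Let $\psi$ be the signed distance to $\partial\Lambda$, negative in $\Lambda$. By (V2) there is $d_0>0$ such that $\psi$ is $C^1$ and $\nabla V\cdot\nabla\psi>0$ near the collar $\{0\le\psi\le d_0\}$. Let $\kappa$ be a smooth nonincreasing function of $\psi$, equal to $1$ for $\psi\le0$ and to $0$ for $\psi\ge d_0$. We consider
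$$(-\Delta)^su+V(\varepsilon x)u=g(x,u),\qquad g(x,t)=f_0(t)+\kappa(\varepsilon x)f_1(t). \tag{3.2}$$
Here $g(x,\cdot)$ is a convex combination of $f_0$ and $f$. So it is odd and increasing, and $|g(x,t)|\le K|t|^{p-1}$ with $K=\mu+\lambda M^{r-p}$.

### The solution operator

Give $H^s$ the inner product $\langle u,v\rangle=\mathcal E(u,v)+\int V(\varepsilon x)uv$, with norm $\|\cdot\|$. Define
$$\Psi(u)=\int\big(F_0(u)+\kappa(\varepsilon x)F_1(u)\big),\qquad\Phi(u)=\tfrac12\|u\|^2-\Psi(u),\qquad T=\nabla\Psi .$$
Thus $\langle Tu,v\rangle=\int g(x,u)v$. The map $T$ is odd and continuous, and its fixed points are the solutions of (3.2). It has three further properties.

*Descent.* Since $\Psi$ is convex, $\Psi(Tu)\ge\Psi(u)+\langle Tu,Tu-u\rangle$. Equivalently,
$$\Phi(Tu)\le\Phi(u)-\tfrac12\|u-Tu\|^2. \tag{3.3}$$

*Compactness.* If $\Phi(u_n)$ is bounded and $u_n-Tu_n\to0$, then a subsequence converges to a fixed point. Indeed, the inequalities for $F$ and $F_0$ give
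$$\Phi(u)-\tfrac1p\langle u-Tu,u\rangle\ge\big(\tfrac12-\tfrac1p\big)\big(\|u\|^2-\tfrac a2\|u\|_2^2\big)\ge\tfrac12\big(\tfrac12-\tfrac1p\big)\|u\|^2, \tag{3.4}$$
so $(u_n)$ is bounded. Write $T=T_0+T_1$ according to the two terms of $g$. Then $T_0$ is $\frac12$-Lipschitz. The map $T_1$ is compact, because $\kappa$ has compact support and $p<q$. Along a subsequence, $u_n-T_0u_n=T_1u_n+o(1)$ converges, so that subsequence of $(u_n)$ is Cauchy.

*Signs.* For $w=Tu$, (F3) gives
$$\|w^+\|^2\le\langle w,w^+\rangle\le K\int(u^+)^{p-1}w^+\le C\|u^+\|^{p-1}\|w^+\|.$$
The same holds for negative parts. So there is $\sigma>0$ such that, for each choice of sign,
$$\|u^\pm\|\le\sigma\quad\Longrightarrow\quad\|(Tu)^\pm\|\le\tfrac12\|u^\pm\|. \tag{3.5}$$

### The boundary of the basin of zero

Let $\mathcal O=\{u:T^nu\to0\}$ and $\Sigma=\partial\mathcal O$, and write $\Sigma^c=\Sigma\cap\{\Phi\le c\}$. By (3.5), $\mathcal O$ contains every $u$ with $\|u^+\|,\|u^-\|\le\sigma$, and so contains a ball about $0$. Hence $\mathcal O$ is open. It is symmetric and $T^{-1}\mathcal O=\mathcal O$, so $T\Sigma\subset\Sigma$. By (3.3), $\Phi\ge0$ on $\overline{\mathcal O}$.

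Fix a ball $B\subset\Lambda$ centred at $0$. Fix a $k$-dimensional space $Y\subset C_c^\infty(B)$ containing a function $\varphi\ge0$, $\varphi\ne0$. On $Y$,
$$\Phi(u)\le\tfrac12\mathcal E(u,u)+\tfrac b2\|u\|_2^2-\tfrac\mu p\|u\|_p^p .$$
The right side tends to $-\infty$ at infinity in $Y$. Its maximum $c_k$ on $Y$ is independent of $\varepsilon,\lambda,r,M$. Thus $\mathcal O\cap Y$ is bounded, and its boundary in $Y$ lies in $\Sigma^{c_k}$. By (F4),
$$\gamma(\Sigma^{c_k})\ge k. \tag{3.6}$$
By (3.4), all fixed points in $\Sigma^{c_k}$ satisfy $\|u\|_{H^s}\le E_k$, with $E_k$ depending only on $c_k,a,p$.

### A positive solution

The ray through $\varphi$ meets $\Sigma^{c_k}$ at some $u_0$. The iterates $u_n=T^nu_0$ stay in $\Sigma^{c_k}$ and are nonnegative by (3.5). By (3.3), $\sum\|u_n-Tu_n\|^2\le2c_k$. So a subsequence converges to a fixed point $u\ge0$ in $\Sigma^{c_k}$. In particular $u\neq0$, and
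$$u=G_b*\big((b-V(\varepsilon\,\cdot))u+g(\cdot,u)\big)>0 .$$

### Sign-changing solutions

Let $Z$ be the set of sign-changing fixed points in $\Sigma^{c_k}$. We show that $Z$ contains at least $k-1$ pairs. We may assume that $Z$ is finite.

The closed set $D=\{u\in\Sigma:\|u^-\|\le\sigma\}$ is disjoint from $-D$, since a common point would lie in $\mathcal O$. So $P=D\cup-D$ has genus at most $1$. By (3.5), $TP\subset P$. Consider the nondecreasing function
$$\Gamma(c)=\gamma(P\cup\Sigma^c).$$
It satisfies $\Gamma(c)\le1$ for $c<0$, and $\Gamma(c_k)\ge k$ by (3.6).

Fix $c\in[0,c_k]$. Let $U$ be the union of open balls of one small radius about the points of $Z\cap\{\Phi=c\}$. Then $\gamma(\overline U)\le1$, and $U=\emptyset$ if $c\notin\Phi(Z)$. There is $\tau>0$ such that
$$u\in\Sigma\setminus(P\cup U),\quad|\Phi(u)-c|\le\tau\quad\Longrightarrow\quad\|u-Tu\|^2\ge4\tau .$$
Otherwise compactness would give a fixed point in $\Sigma\setminus U$ at level $c$ with $\|u^+\|,\|u^-\|\ge\sigma$, contrary to the definition of $U$.

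By (3.3), $T$ therefore maps $(P\cup\Sigma^{c+\tau})\setminus U$ into $P\cup\Sigma^{c-\tau}$. By (F4),
$$\Gamma(c+\tau)\le\Gamma(c-\tau)+\gamma(\overline U).$$
So as $c$ crosses $[0,c_k]$, the function $\Gamma$ can increase only at points of $\Phi(Z)$, and by at most $1$ at each. Hence $\Phi(Z)$ has at least $k-1$ elements.

We now have $k$ pairs of solutions of (3.2) with the required signs and with $\|u\|_{H^s}\le E_k$.

## 4. Localization

Let $u\ne0$ be any solution of (3.2) with $\|u\|_{H^s}\le E_k$. Constants in this section may depend on $f$ and $k$, but not on $u$ or $\varepsilon$. Put
$$S=\{x:\kappa(\varepsilon x)>0,\ |u(x)|>t_0\}.$$
By Lemma 2(d), these solutions are uniformly bounded and uniformly equicontinuous. Hence
$$\int_{B_1(x)}u^2\ge c>0\qquad\text{for }x\in S. \tag{4.1}$$
A maximal $2$-separated subset of $S$ thus has a bounded number of points. So $S$ is covered by a bounded number of balls of radius $2$ centred in $S$.

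We have $|g(x,u)|\le\frac a2|u|+C1_S$, so Lemma 2(a) gives $|u|\le C\,G*1_S$. In particular $S\ne\emptyset$, and by (F2)
$$|u(x)|\le\frac C{1+\operatorname{dist}(x,S)^{N+2s}}. \tag{4.2}$$

**Claim.** *For each $\delta>0$ there is $\varepsilon(\delta)>0$ such that $\varepsilon S\subset\mathcal V^\delta$ whenever $\varepsilon<\varepsilon(\delta)$.*

*Proof.* Otherwise there are $\varepsilon=\varepsilon_n\to0$, solutions $u=u_n$ and points $x_n\in S=S_n$ with $\varepsilon x_n\to z\in\operatorname{supp}\kappa\setminus\mathcal V$. Since $V$ has no critical point in the collar, $e=\nabla V(z)\ne0$.

Pass to a subsequence along which the number of covering balls is constant and their centres, multiplied by $\varepsilon$, converge. Choose $\ell>0$ so small that $B_{5\ell}(z)$ contains none of these limits other than $z$, and
$$e\cdot\nabla V\ge\tfrac12|e|^2,\qquad e\cdot\nabla\kappa\le0\qquad\text{on }B_{5\ell}(z).$$
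The last condition can be met: if $z$ is in the collar, then $e\cdot\nabla\psi>0$ near $z$, and otherwise $\nabla\kappa=0$ near $z$.

Let $A=\{x:\ell\le|\varepsilon x-z|\le4\ell\}$. For large $n$ we have $\operatorname{dist}(A,S)\ge\ell/(2\varepsilon)$. Since $|H|+|h|\le C|u|$, (4.2) gives
$$\int_A(|H|+|h|)\le C\varepsilon^{2s}.$$

Apply Lemma 3 to $X(x)=\eta(\varepsilon x)e$, where $0\le\eta\in C_c^\infty(B_{3\ell}(z))$ and $\eta=1$ on $B_{2\ell}(z)$. Then $|\operatorname{div}X|\le C\varepsilon1_A$ and $|D_X|\le C\varepsilon$. Also $D_X(x,y)=0$ unless $x\in A$ or $|x-y|\ge\ell/\varepsilon$. Since $h$ is bounded in $L^1\cap L^\infty$,
$$\Big|\int X\cdot\nabla_xH\Big|\le C\varepsilon\Big(\int_A|H|+\|I*|h|\|_\infty\int_A|h|+\varepsilon^{2\alpha}\|h\|_1^2\Big)=o(\varepsilon).$$
On the other hand, $F_1\ge0$ and (4.1) at $x_n$ give
$$-\int X\cdot\nabla_xH=\varepsilon\int\eta(\varepsilon x)\,e\cdot\Big(\tfrac12u^2\,\nabla V(\varepsilon x)-F_1(u)\,\nabla\kappa(\varepsilon x)\Big)\,dx\ge c\,\varepsilon .$$
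This is a contradiction. ∎

*End of the proof of Proposition 4.* Choose $\delta_1>0$ with $\mathcal V^{2\delta_1}\subset\Lambda$. By the Claim and (4.2), there is $\varepsilon_k\in(0,1]$ such that
$$|u(x)|\le C\varepsilon^{N+2s}\le t_0\qquad\text{for }\varepsilon<\varepsilon_k\text{ and }\varepsilon x\notin\Lambda.$$
Hence $g(x,u)=f(u)$ everywhere, and $u(\cdot/\varepsilon)$ solves (1.1) with $\mathcal N=f$.

For every $\delta>0$ and every $\varepsilon<\varepsilon_k$,
$$\varepsilon^{-1}\operatorname{dist}(\varepsilon x,\mathcal V^\delta)\le\operatorname{dist}(x,S)+\frac{\operatorname{diam}(\operatorname{supp}\kappa)}{\varepsilon(\delta)}.$$
For $\varepsilon<\varepsilon(\delta)$ this follows from the Claim. For $\varepsilon\ge\varepsilon(\delta)$ it holds because $\varepsilon S$ and $\mathcal V$ are nonempty subsets of $\operatorname{supp}\kappa$. Together with (4.2), it gives (1.2). ∎

## 5. An a priori bound at the critical exponent

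**Proposition 5.** *Let $\max(2,q-1)<p<q$, and let $f$ be given by (3.1) with $\lambda=1$ and $r=q$. Let $W\in C^1(\mathbb R^N)$ satisfy $a\le W\le b$, and $|\nabla W|\le L$ on $B_1$. If*
$$(-\Delta)^su+Wu=f(u),\qquad\|u\|_{H^s}\le E,$$
*then $|u(0)|\le M_0$. Here $M_0$ depends only on $N,s,p,\mu,a,b,L,E$, and not on $M$.*

*Proof.* All constants depend only on the listed data. Since $|f(t)|\le\mu|t|^{p-1}+|t|^{q-1}$, Lemma 2(a)–(c) applies with $K$ independent of $M$. Put
$$v=(1+|u|)1_{B_1},\qquad\omega(R)=\int\frac{v(y)^{q-1}}{\max(R,|y|)^{2\alpha}}\,dy\qquad(0\le R\le\tfrac14).$$
Then $\|v\|_q\le C$ and $|B_1|\le\omega(R)<\infty$. We also have $u=I*h$, $\|h\|_1\le C$, and $|h|\le Cv^{q-1}$ in $B_1$. Consequently
$$|u(0)|\le C\omega(0),\qquad\int_{B_{2R}}v^{q-1}\le CR^{2\alpha}\omega(R). \tag{5.1}$$
Moreover, for $x\in B_{2R}$ and $0<\ell\le R$,
$$\int_{|y-x|\ge\ell}I(x-y)|h(y)|\,dy\le C(R/\ell)^{2\alpha}\omega(R). \tag{5.2}$$
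To see this, use $\max(R,|y|)\le3(R/\ell)|x-y|$ for $y\in B_1$, and $|x-y|\ge\frac12$ for $y\notin B_1$.

**Step 1: a shell on which $v\le C\omega(R)$.** Fix $0<R\le\frac14$. Cut $B_{2R}\setminus B_R$ into $J$ concentric shells of width $R/J$. One of them, $A$, satisfies $\int_Av^q\le C/J$.

Let $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus A)$, and let $x_0$ maximize $d^{2\alpha}v$ on $\overline A$. On the ball of radius $d(x_0)/2$ about $x_0$ we have $v\le4^\alpha v(x_0)$. Use Lemma 1(a) inside this ball and (5.2) outside it:
$$v(x_0)\le1+(I*|h|)(x_0)\le CJ^{-(q-2)/q}\,v(x_0)+C\big(R/d(x_0)\big)^{2\alpha}\omega(R).$$
Here $C$ does not depend on $J$. Fix $J$ so that the first coefficient is at most $\frac12$. Then $d^{2\alpha}v\le CR^{2\alpha}\omega(R)$ on $A$. With $\ell=R/(5J)$, we obtain
$$v\le C\omega(R)\qquad\text{on }A'=\{d\ge\ell\}. \tag{5.3}$$

**Step 2: the Pohozaev inequality.** We prove
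$$\int_{B_R}v^p\le CR^{2\alpha}\omega(R)^2. \tag{5.4}$$
The set $\{d\ge2\ell\}$ is a shell of width $\ell$. Choose a radial $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$ and $\eta=1$ on $B_R$, whose gradient is supported in this shell and satisfies $|\nabla\eta|\le C/R$.

Apply Lemma 3 to $X=\eta(x)x$, and subtract $\alpha\int\eta hu=\alpha\int\eta h\,(I*h)$. This gives
$$\int\eta\,\big(NH-\alpha hu+x\cdot\nabla_xH\big)=-\int H\,x\cdot\nabla\eta+\alpha\iint h(x)h(y)I(x-y)\Theta(x,y)\,dx\,dy, \tag{5.5}$$
where $\Theta(x,y)=D_X(x,y)-\frac12(\eta(x)+\eta(y))$. The kernel $\Theta$ is symmetric and bounded by a constant. It vanishes whenever $\eta(x)=\eta(y)$.

*The left side.* The quotient $(f(t)-\mu t^{p-1})/t^{q-1}$ is nonincreasing for $t>0$. Hence $qF(t)-tf(t)\ge\mu(q/p-1)|t|^p$. Since $p>2$, on $B_1$ we have
$$NH-\alpha hu+x\cdot\nabla_xH=\alpha\big(qF(u)-uf(u)\big)-\big(sW+\tfrac12x\cdot\nabla W\big)u^2\ge cv^p-C .$$
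So the left side of (5.5) is at least $c\int_{B_R}v^p-CR^N$.

*The right side.* By (5.3), $|H\,x\cdot\nabla\eta|\le Cv^q1_{A'}\le C\omega(R)v^{q-1}1_{B_{2R}}$. By symmetry, the double integral is bounded in absolute value by
$$C\int_{B_{2R}}|h(x)|\int_{\{y:\,\eta(y)\ne\eta(x)\}}I(x-y)|h(y)|\,dy\,dx .$$
In the inner integral, the region $|x-y|\ge\ell$ contributes at most $C\omega(R)$, by (5.2). If $|x-y|<\ell$ and $\eta(y)\ne\eta(x)$, then the segment $[x,y]$ meets $\operatorname{supp}\nabla\eta$, so $y\in A'$. By Lemma 1(a) and (5.3), this region contributes at most
$$C\|I*(v1_{A'})^{q-1}\|_\infty\le C\omega(R).$$
Thus the right side of (5.5) is at most $C\omega(R)\int_{B_{2R}}v^{q-1}$. Now (5.1) and $R^N\le CR^{2\alpha}\omega(R)^2$ give (5.4).

**Step 3: the Riccati inequality.** Put $\theta=(q-1)/p$ and $\beta=2s(1-\theta)$. The hypothesis $p>q-1$ says that $\theta<1$ and $\beta>0$. The function $\omega$ is continuous on $[0,\frac14]$ and $C^1$ for $R>0$. By Hölder's inequality, (5.4) and $\omega\ge|B_1|$,
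$$-\omega'(R)=\frac{2\alpha}{R^{2\alpha+1}}\int_{B_R}v^{q-1}\le\frac{C\,R^{N(1-\theta)}\big(R^{2\alpha}\omega(R)^2\big)^\theta}{R^{2\alpha+1}}\le CR^{\beta-1}\omega(R)^2 .$$
Integrating, we get
$$\frac1{\omega(R)}\le\frac1{\omega(0)}+CR^\beta\qquad(0<R\le\tfrac14). \tag{5.6}$$

**Step 4: conclusion.** Suppose the proposition fails. Then there are solutions $u_n$, for some admissible $W_n$ and $M_n$, with $|u_n(0)|\to\infty$. By (5.1), the corresponding functions $\omega_n$ satisfy $\omega_n(0)\to\infty$.

Along a subsequence, $u_n\to u_\infty$ weakly in $H^s$, almost everywhere, and in $L^{q-1}(B_1)$. Then $|u_n|\rightharpoonup|u_\infty|$ in $L^q$ and $|u_n|^{q-1}\rightharpoonup|u_\infty|^{q-1}$ in $L^{q'}$. By (F1), the pointwise inequality of Lemma 2(b) passes to the limit:
$$|u_\infty|\le C\,I*|u_\infty|^{q-1}.$$
By Lemma 1(b), $u_\infty$ is bounded. So the function $\omega_\infty$ built from $u_\infty$ has $\omega_\infty(0)<\infty$.

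For fixed $R>0$ we have $\omega_n(R)\to\omega_\infty(R)\le\omega_\infty(0)$. Letting $n\to\infty$ in (5.6) gives
$$0<1/\omega_\infty(0)\le CR^\beta\qquad\text{for all }0<R\le\tfrac14,$$
which is impossible. ∎

## 6. Proof of the Theorem

*Case 1.* This is Proposition 4 with $\mu=1$ and $\lambda=0$.

In the other two cases $f=\mathcal N$ on $[-M,M]$. It suffices to choose $M$ so that the solutions of Proposition 4 satisfy $|u|\le M$. Recall that $E_k$ does not depend on $M$ or $\lambda$.

*Case 2.* Take $\lambda=1$ and $r=q$. Let $M_0$ be given by Proposition 5 for
$$E=E_k,\qquad L=\max\{|\nabla V(x)|:\operatorname{dist}(x,\Lambda)\le1\},$$
and put $M=\max(1,M_0)$. Let $u$ be a rescaled solution from Proposition 4. If $\varepsilon x\notin\Lambda$, then $|u(x)|\le1$. If $\varepsilon x\in\Lambda$, apply Proposition 5 to $u(x+\cdot)$ with $W=V(\varepsilon x+\varepsilon\,\cdot)$. This gives $|u(x)|\le M_0$.

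*Case 3.* Take $\mu=1$. Let $M\ge1$ be at least the $L^\infty$ bound of Lemma 2(d) for $K=2$ and $E=E_k$. Put $\lambda_k=M^{p-r}$. For $\lambda<\lambda_k$ we have $|f(t)|\le2|t|^{p-1}$, so Lemma 2(d) gives $|u|\le M$. ∎
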